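\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\title{The final degrees of the random $d$-process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\maketitle

\begin{abstract}
The $d$-process builds a graph on $n$ vertices from uniformly random edges, keeping all degrees at most $d$, until nothing more can be added. Erd\H{o}s asked for the distribution of the degrees in the final graph. For constant $d$, Ruci\'nski and Wormald showed that it is almost always as close to $d$-regular as parity allows. We answer the question for every $d=d(n)$. The conclusion of Ruci\'nski and Wormald persists for $d=o(\log n)$. For $d\sim c\log n$ it fails with positive probability, and we determine the limiting distribution of the degrees, which is described by Kingman's coalescent. For $d\gg\log n$ and $n-d\to\infty$ we find the asymptotic number of vertices of degree less than $d$, show that their deficiencies are exponentially distributed, and deduce that the final graph has $dn/2-(1+o(1))d/(2\log(n(n-d)/d))$ edges. We use self-correction to follow the process all the way to its end.
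\end{abstract}

\section{Introduction}

A random greedy process is usually easy to predict while it has many choices, and hard to analyse when it is about to run out of them. Yet many of the natural questions concern the object at which it stops. We study such a question for the \emph{$d$-process}. This starts from $n$ isolated vertices, and at each step joins a pair chosen uniformly from the non-adjacent pairs in which both vertices have degree less than $d$. We write $G$ for the graph reached when no such pair remains. The \emph{deficiency} of a vertex is $d$ minus its degree, and a vertex is \emph{unsaturated} if its deficiency is positive. The process \emph{saturates} if $G$ has $\lfloor dn/2\rfloor$ edges.

Erd\H{o}s asked for the distribution of the degree sequence of $G$, and in particular of the number of unsaturated vertices (see \cite{RW,RW4}). Ruci\'nski and Wormald \cite{RW} proved that for fixed $d$ the process saturates with probability tending to $1$, in a paper that helped to found the differential equations method. Three decades later they showed \cite{RW4} that the probability of failure is asymptotic to $(d-1)/\log n$ if $dn$ is even, and to $(d-1)(d-2)/\log^2 n$ if $dn$ is odd. Much else is known for fixed $d$, including connectivity \cite{RW3}, the evolution of the minimum degree \cite{H}, the local limit \cite{RSW}, and the cycle structure for $d=2$ \cite{RW2,TWZ}. Harangi and M\'arton \cite{HM} have recently shown that for fixed $d\ge31$ the graph $G$ is not contiguous to a uniformly random regular graph; see \cite{MSW} for irregular degree bounds. However, as far as we know, Erd\H{o}s's question has remained open when $d$ grows with $n$.

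Here we answer it throughout the range $1\le d\le n-2$. We begin with the threshold for saturation.

\begin{theo}\label{threshold}
Let $1\le d=d(n)\le n-2$. The probability that the $d$-process saturates tends to $1$ if $d/\log n\to0$, and to $0$ if $d/\log n\to\infty$.
\end{theo}

At the threshold the degrees have a non-trivial limit law. In \emph{Kingman's coalescent} \cite{K} we start from the partition of $\mathbb N$ into singletons and merge each pair of blocks at rate $1$. At any positive time there are almost surely finitely many blocks, all of them infinite. Given $c>0$, define $\rho\in(0,1)$ by
\begin{equation}\label{eq:rho}
c\,(\rho^{-1}-1+\log\rho)=1.
\end{equation}
Let $\kappa$ be the number of blocks at time $2\log(1/\rho)$. Independently, let $\zeta_1,\zeta_2,\dots$ be independent with
\[ \PP(\zeta_i=0)=\tfrac12(1-\rho),\qquad \PP(\zeta_i=j)=\tfrac12(1-\rho^2)\rho^{j-1}\quad(j\ge1). \]
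Let $\nu_\rho$ be the law of the multiset of non-zero terms among $\zeta_1,\dots,\zeta_\kappa$. Each $\zeta_i$ is odd with probability $1/2$, so the same is true of the sum of this multiset.

\begin{theo}\label{critical}
Suppose $d/\log n\to c\in(0,\infty)$ and the parity of $dn$ is fixed. Then the multiset of positive deficiencies in $G$ converges in distribution to $\nu_\rho$ conditioned on the sum having the parity of $dn$. In particular, if $dn$ is even then
\[ \PP(G\text{ is $d$-regular})\to 2\,\EE\Big[\Big(\frac{1-\rho}{2}\Big)^{\kappa}\Big]. \]
\end{theo}

\noindent
As $c\to0$, the limiting probability of failure is asymptotic to $c$ in the even case and to $c^2$ in the odd case, which agrees with the formulae of \cite{RW4} for fixed $d$.

Above the threshold the degrees are concentrated. Put
\begin{equation}\label{eq:par}
q=1-\frac dn,\qquad L=\log\frac{n(n-d)}{d},\qquad \sigma=\sqrt{\frac{dq}{L}},\qquad s=\frac{\sigma}{q}.
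\end{equation}

\begin{theo}\label{super}
Suppose $d/\log n\to\infty$ and $n-d\to\infty$. For each fixed $x\ge0$, with high probability $G$ has $(e^{-x}+o(1))s$ vertices of deficiency greater than $x\sigma$. Moreover, with high probability
\[ e(G)=\frac{dn}{2}-(1+o(1))\frac{d}{2L}. \]
\end{theo}

\noindent
For example, when $d=\lfloor n/2\rfloor$ there are $(1+o(1))\sqrt{n/\log n}$ unsaturated vertices. The one remaining case needs only standard methods.

\begin{theo}\label{top}
Let $k\ge1$ be fixed and $d=n-1-k$. Define $\mu_k>0$ by
\[ \mu_k=\int_{\mu_k}^\infty\frac{\PP(\Po(x)<k)}{\PP(\Po(x)\ge k)}\,dx. \]
For each fixed $j\ge1$, with high probability $G$ has $(\PP(\Po(\mu_k)=k+j)+o(1))n$ vertices of deficiency $j$.
\end{theo}

There is a short heuristic for Theorems \ref{critical} and \ref{super}. The last unsaturated vertices come from far out in the lower tail of a binomial distribution, where it is nearly geometric, with mean $\sigma$ in the setting of Theorem \ref{super}. So each new edge should saturate each of its ends with probability $1/\sigma$, regardless of the past. If $U$ vertices are unsaturated when a proportion $p$ of all pairs has been examined, this suggests $dU/dp=-U^2/\sigma$. The solution that comes down from infinity at $p=d/n$ takes the value $s$ at $p=1$. When $\sigma$ is bounded, the differential equation is replaced by a coalescent.

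Part of our argument is phrased in the style of the analysis of the triangle-free process by Bohman and Keevash \cite{BK}. They compare each statistic with a random \emph{tracking variable}, and confine the errors by showing that they drift back towards zero inside a \emph{critical window}. This kind of self-correction goes back to work on the $2$-process \cite{TWZ}, and is also central to \cite{BFL,FGM}. In our setting one tracking variable serves for all vertices, and its self-correction is so strong that the error shrinks as the process nears its end. For small $d$ we also compare degrees with Poisson processes, an idea that appears in different forms in \cite{RSW,RW4}.

The next section describes the strategy and collects some tools. Section \ref{sec:poisson} treats the main phase of the process for polylogarithmic $d$, and proves the first half of Theorem \ref{threshold}. We prove Theorems \ref{super}, \ref{critical} and \ref{top} in Sections \ref{sec:super}, \ref{sec:crit} and \ref{sec:top} respectively. The second half of Theorem \ref{threshold} follows from Theorems \ref{super} and \ref{top} by passing to subsequences. Section \ref{sec:conclude} contains some further questions.

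\section{Overview of the proof}

Give the pairs of vertices independent uniform \emph{birth times} in $[0,1]$. When a pair is born, add it if both of its ends are unsaturated, and otherwise reject it. The sequence of added edges has the law of the $d$-process. Let $G_p$ be the graph of pairs added by time $p$, so that $G=G_1$, and let $\Gamma_p$ be the graph of pairs born by time $p$. Let $\mc F_p$ be the $\sigma$-field that records the births up to time $p$.

\subsection{Variables}

We use the following variables, often omitting the argument $p$.
\begin{itemize}
\item $X_v$ is the deficiency of $v$ in $G_p$, and $D=\sum_vX_v$.
\item $N_j$ is the number of vertices with $X_v>j$, for real $j$.
\item $\UU$ is the set of unsaturated vertices, and $U=|\UU|=N_0$.
\item $Y_v$ is the number of neighbours of $v$ in $\UU$, and $Y=\max_{v\in\UU}Y_v$.
\item $O_v$ is the number of \emph{open} pairs at $v$, meaning unborn pairs with both ends in $\UU$.
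\end{itemize}
A pair inside $\UU$ is an edge if and only if it has been born, so $O_v=U-1-Y_v$ for $v\in\UU$. The degree of $v$ in $G_p$ is a counting process with compensator
\[ C_v(p)=\int_0^p\frac{O_v(r)}{1-r}\,dr. \]

\subsection{Strategy}

To prove Theorem \ref{super} we first find a time $p_0$ at which the function $N(j)=N_j(p_0)$ can be computed. After that we expect $O_v\approx(1-p)U$, so we compare the number of edges gained by each unsaturated vertex with the tracking variable
\[ \Lambda(p)=\int_{p_0}^pU(r)\,dr. \]
As $\Lambda$ is defined by the actual values of $U$, fluctuations of $U$ do not enter this comparison. We obtain the approximate equation $\Lambda'=U\approx N(\Lambda)$.

The function $N$ falls by a factor $e$ when its argument increases by $\sigma$. If we bounded errors by their absolute values, they would be multiplied by about $U(p_0)/s$ during the process, which can be a power of $n$. However, $N$ is decreasing. When $\Lambda$ is ahead of its prediction there are too few unsaturated vertices, and so $\Lambda$ slows down. We therefore need only crude estimates until $U=O(s)$, after which a critical window argument locates $\Lambda$ to within $o(\sigma)$.

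For $d=O(\log n)$ we stop when $U$ is large but grows very slowly with $n$. We then identify the law of the deficiencies and solve the remaining process.

\subsection{Some tools and further notation}

We write `whp' for `with probability tending to $1$', and $x_+=\max\{x,0\}$. All logarithms are natural. We use Freedman's inequality \cite{F} in its standard form for counting processes (see \cite[Appendix B]{SW}).

\begin{lemma}\label{freedman}
Let $\Pi$ be a counting process with continuous compensator $C$, both starting at $0$. For $a,b>0$, the probability that $|\Pi-C|\ge a$ at some time when $C\le b$ is at most $2\exp(-a^2/(2a+2b))$.
\end{lemma}

\begin{lemma}\label{variance}
Let $M_v$, $v\in[n]$, be $[0,1]$-valued martingales of finite variation with constant initial values, at most two of which jump at any one time. Then at any stopping time $\Var\sum_vM_v\le2\,\EE\sum_vM_v$.
\end{lemma}

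\begin{proof}
The variance of such a martingale is the expected sum of its squared jumps. Since $(x+y)^2\le2x^2+2y^2$, we have $\Var\sum_v M_v\le2\sum_v\Var M_v\le2\sum_v\EE M_v$.
\end{proof}

\begin{lemma}\label{squeeze}
Let $Z\ge0$ be a random variable, let $a=a(n)>0$, and let $\mc G$ hold whp. If whp $Z\ge(1-o(1))a$, and $\EE[Z1_{\mc G}]\le(1+o(1))a$, then whp $Z=(1+o(1))a$.
\end{lemma}

\begin{proof}
We have $\EE(a-Z1_{\mc G})_+=o(a)$, and so $\EE|Z1_{\mc G}-a|=o(a)$.
\end{proof}

\begin{lemma}\label{reject}
Write $\gamma_v$ for the degree of $v$ in $\Gamma_p$. Then $X_v(p)\ge(d-\gamma_v)_+$ for all $v$, and
\[ \sum_v\big(X_v(p)-(d-\gamma_v)_+\big)\le2\sum_v(\gamma_v-d)_+. \]
\end{lemma}

\begin{proof}
The number of rejected pairs at $v$ is $X_v-(d-\gamma_v)$. Each rejected pair has an end at which at least $d$ pairs were born earlier, so there are at most $\sum_v(\gamma_v-d)_+$ of them.
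\end{proof}

The next lemma controls the graph inside $\UU$ without a union bound over the choice of $\UU$. For $S\sub[n]$, the \emph{$S$-process} uses the same birth times as the $d$-process, but treats the vertices of $S$ as unsaturated whatever their degrees. We write $\UU^S(p)\supseteq S$ for its set of unsaturated vertices.

\begin{lemma}\label{hidden}
Let $T$ be a constant, or a time given by applying a stopping rule to the path $\UU(\cdot)$. Condition on this path up to time $T$ and, optionally, on all edges of $G_T$ not contained in $\UU(T)$. Then $G_T[\UU(T)]$ is stochastically dominated by the binomial random graph on $\UU(T)$ with edge probability $T$. In particular, if $U(T)\ge1$ then the conditional expectation of $Y(T)$ is at most $\log U(T)+2TU(T)$.
\end{lemma}

\begin{proof}
Fix $S$, and let $T^S$ be obtained by applying the stopping rule to $\UU^S(\cdot)$. The two processes agree until a vertex of $S$ reaches degree $d$. So $\UU(T)=S$ holds if and only if
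\begin{equation}\label{eq:S}
\UU^S(T^S)=S\ \text{ and every $v\in S$ has degree less than $d$ in the $S$-process at time $T^S$,}
\end{equation}
and then $T=T^S$. The birth times of the pairs not inside $S$ determine $\UU^S(\cdot)$, $T^S$ and the edges of the $S$-process not inside $S$. Given these birth times, the graph inside $S$ at time $T^S$ is binomial, and \eqref{eq:S} is a decreasing event for this graph. Domination follows from Harris's inequality \cite{Ha}. The last statement follows from Jensen's inequality, as the conditional expectation of $e^Y$ is at most $U\exp((e-1)TU)$.
\end{proof}

\section{Poisson estimates}\label{sec:poisson}

In this section we assume that $d\le(\log n)^{51}$ and $d/\log n\to c\in[0,\infty]$, and we follow the process almost to its end. If $c<\infty$ we put $\beta=1/(1-\rho)$, with $\rho=0$ when $c=0$. If $c=\infty$ we put $\beta=\sigma=(1+o(1))\sqrt{d/(2\log n)}$.

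\subsection{Poisson tails}

For integers $j\ge0$ let $u_j(\lambda)=n\PP(\Po(\lambda)<d-j)$. Let $\mc I$ be the interval of $\lambda$ on which $1\le u_0(\lambda)\le e^{\sqrt{\log n}}$.

\begin{lemma}\label{tails}
The following hold uniformly for $\lambda\in\mc I$.
\begin{enumerate}[(i)]
\item $1-d/\lambda=(1+o(1))/\beta$ and $\lambda=\Theta(d+\log n)$.
\item $u_{j+1}\le(d/\lambda)u_j$ for all $j$.
\item $-u_j'/u_j=1-u_{j+1}/u_j=(1+o(1))/\beta$ for $0\le j<\min\{d,\beta(\log n)^{1/3}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_j=\PP(\Po(\lambda)=d-1-j)$. As $\PP(\Po(\lambda)<d)=n^{-1+o(1)}$, we have $\lambda>d$, so this probability lies between $\pi_0$ and $d\pi_0$. Stirling's formula gives
\[ \lambda-d-d\log(\lambda/d)=(1+o(1))\log n. \]
Hence $d/\lambda\to\rho$ if $c<\infty$, and $\lambda-d=(1+o(1))\sqrt{2d\log n}$ if $c=\infty$. This gives (i). Part (ii) holds because $\pi_{i+1}/\pi_i=(d-1-i)/\lambda$.

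For (iii), both expressions equal $n\pi_j/u_j$. By (ii) this lies between $1-d/\lambda$ and $1$, which suffices if $c=0$. If $c>0$ then $\beta^2/\lambda=O(1/\log n)$, so $\pi_{i+1}/\pi_i=1-(1+o(1))/\beta$ for all $i\le2\beta(\log n)^{1/3}$.\ Summing the geometric series gives (iii).
\end{proof}

\subsection{The main phase}

Take any $A=A(n)\to\infty$ with $A\le\log n$. Define $\lambda_0$ by $u_0(\lambda_0)=A\beta$, and put $\lambda_1=\lambda_0-\beta A^{-1/4}$. By Lemma \ref{tails}, both lie in $\mc I$, and $u_j(\lambda_1)=(1+o(1))u_j(\lambda_0)$ for $j$ in the range of (iii). In this phase we use the tracking variable
\[ \Lambda^+(p)=\int_0^p\frac{U(r)}{1-r}\,dr. \]
Let $T_\lambda$ be the time at which it reaches $\lambda$, or $1$ if it never does, and let $T=T_{\lambda_0}$. Note that $C_v\le\Lambda^+$ for all $v$, while
\begin{equation}\label{eq:lag}
C_v(p)\ge\Lambda^+(p)-R(p)\quad\text{for }v\in\UU(p),\qquad\text{where}\quad R(p)=\int_0^p\frac{1+Y(r)}{1-r}\,dr.
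\end{equation}

\begin{lemma}\label{main}
Let $j\ge0$ be an integer.
\begin{enumerate}[(i)]
\item For each $\lambda\ge0$, the variable $N_j(T_\lambda)$ is bounded below by a random variable with mean $u_j(\lambda)$ and variance at most $2u_j(\lambda)$.
\item There is an event $\mc G$, not depending on $j$, which holds whp, on which $T\le9/A$ and $R(T)\le\beta A^{-1/4}$, and for which $\EE[N_j(T)1_{\mc G}]\le u_j(\lambda_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi(x,i)=\PP(i+\Po(\lambda-x)<d-j)$ for $0\le x\le\lambda$. Then $\partial_x\phi(x,i)=\phi(x,i)-\phi(x,i+1)$. So
\[ M_v(p)=\phi\big(C_v(p),\deg_{G_p}(v)\big), \]
stopped when $C_v$ reaches $\lambda$, is a martingale with initial value $u_j(\lambda)/n$. As $C_v(T_\lambda)\le\lambda$, we have $M_v(T_\lambda)=0$ unless $X_v(T_\lambda)>j$. Thus (i) follows from Lemma \ref{variance}.

Apply (i) with $j=0$ and Chebyshev's inequality at each $\lambda$ for which $u_0(\lambda)=2^iA\beta$ with $i\ge0$ an integer. With failure probability $O(1/A)$ we have $U(T_\lambda)\ge u_0(\lambda)/2$ at all these values. By monotonicity, whp
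\begin{equation}\label{eq:lowerU}
U(p)\ge u_0(\Lambda^+(p))/4\quad\text{for all }p\le T.
\end{equation}
In this case $U(T)>0$, which forces $\Lambda^+(T)=\lambda_0$. Let $T'$ be the minimum of $T$ and the first time at which \eqref{eq:lowerU} fails.

By Lemma \ref{tails}(iii), for $\lambda\le\lambda_0$ we have
\[ u_0(\lambda)^{-1}\le(A\beta)^{-1}e^{-(\lambda_0-\lambda)/(2\beta)}+e^{-\sqrt{\log n}}. \]
Since $dp\le d\Lambda^+/U$, any $p\le T'$ with $\Lambda^+(p)=\lambda$ satisfies
\[ p\le\bar p(\lambda):=8A^{-1}e^{-(\lambda_0-\lambda)/(2\beta)}+4\lambda_0e^{-\sqrt{\log n}}\le9/A. \]
The event $\{p<T'\}$ is determined by the path of $\UU$ up to time $p$. Applying Lemma \ref{hidden} at each fixed $p$, and using $1+\log U\le2\sqrt U$, we obtain
\[ \EE R(T')\le\EE\int_0^{T'}\Big(\frac{1+\log U}{U}+2p\Big)\,d\Lambda^+
\le\int_0^{\lambda_0}\big(4u_0(\lambda)^{-1/2}+2\bar p(\lambda)\big)\,d\lambda=O(\beta A^{-1/2}). \]
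Let $\mc G$ be the event that \eqref{eq:lowerU} holds and $R(T)\le\beta A^{-1/4}$. By Markov's inequality it holds whp. On $\mc G$, every $v$ with $X_v(T)>j$ has $C_v(T)\ge\lambda_1$ by \eqref{eq:lag}, so the martingale $M_v$ defined with $\lambda=\lambda_1$ stops at the value $1$. This has probability at most $u_j(\lambda_1)/n$, which proves (ii).
\end{proof}

Combining Lemmas \ref{squeeze}, \ref{tails} and \ref{main}, we see that whp
\begin{equation}\label{eq:UD}
U(T)=(1+o(1))A\beta,\qquad\text{and if $c<\infty$ then}\quad D(T)=(1+o(1))A\beta^2.
\end{equation}
For the second estimate, write $D=N_0+N_1+\cdots$. The lower bound comes from a large fixed number of terms, and the upper bound from $\sum_ju_j(\lambda_1)\le u_0(\lambda_1)/(1-d/\lambda_1)$.

\subsection{Saturation below the threshold}

Suppose $c=0$. Choose $A\to\infty$ so slowly that $Ad/\log n\to0$. Then $u_1(\lambda_1)=o(1)$ by Lemma \ref{tails}, so whp $N_1(T)=0$. Also whp $T\le1/2$ and $TU(T)\le10$.

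Condition as in Lemma \ref{hidden}, including on the edges not inside $\UU(T)$. Suppose that the last two bounds hold, and that some $v\in\UU(T)$ has at most $d-2$ neighbours outside $\UU(T)$. With conditional probability at least $(1-T)^{U(T)}\ge e^{-20}$ it has no neighbour inside, and then $N_1(T)>0$. So this situation has probability $o(1)$.

Thus whp every vertex of $\UU(T)$ has $d-1$ neighbours outside $\UU(T)$, and hence none inside. The rest of the process then matches these vertices, leaving at most one of them. This proves the first half of Theorem \ref{threshold}. \qed

\section{Above the threshold}\label{sec:super}

In this section we prove Theorem \ref{super}. Its hypotheses imply $L\to\infty$ and $s\ge\sigma\to\infty$. Put $m=dq$, and note that $n/s=\sqrt L\,e^{L/2}$. By passing to subsequences we may assume that one of the following two cases holds for all $n$.

\begin{itemize}
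\item In the \emph{dense case}, $m\ge L^{50}$. We put $K=L^2$ and $p_0=(d-L\sqrt m)/n$. Here $n\le e^Ks$.
\item In the \emph{sparse case}, $m<L^{50}$. Then $d<n/2$, as otherwise $m\ge(n-d)/2$ and $L\le\log(2(n-d))$. So $d\le(\log n)^{51}$, and Section \ref{sec:poisson} applies with $\beta=\sigma$. We put $K=\min\{\sigma^{1/10},\log\log n\}$, take $A=e^{K/3}$, and let $p_0=T$.
\end{itemize}
In both cases $K\to\infty$ and $K^{10}\le\sigma$. Recall that $N(j)=N_j(p_0)$.

\subsection{Initial conditions}

\begin{lemma}\label{start}
There is an integer $\ell=\ell(n)$ with $5\sigma\log K\le\ell\le K\sigma/2$ for which the following hold whp, for each fixed real $x$.
\begin{enumerate}[(i)]
\item $1-p_0=(1+o(1))q$ and $U(p_0)\le e^Ks$, and in the sparse case $p_0\le K^{-2}$.
\item $N(\ell-y\sigma)\ge se^{y/2}/4$ for all integers $0\le y\le4\log K$.
\item $N(\ell+x\sigma)=(e^{-x}+o(1))s$ and $\int_{\ell+x\sigma}^\infty N(j)\,dj=(e^{-x}+o(1))s\sigma$.
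\end{enumerate}
\end{lemma}

\begin{proof}
In the dense case, $m\le\min\{d,nq\}$ gives $p_0\sim d/n$ and $1-p_0\sim q$, so (i) holds. In the sparse case it follows from Lemma \ref{main} and \eqref{eq:UD}.

For the other parts we will define a decreasing function $F$ on the non-negative integers, let $\ell$ be least with $F(\ell)\le s$, and check the following.
\begin{enumerate}[(a)]
\item $F(j+1)/F(j)=1-(1+o(1))/\sigma$ for $|j-\ell|\le5\sigma\log K$. In particular $F(\ell)\sim s$.
\item $N(j)$ is bounded below by a variable with mean $F(j)$ and variance at most $2F(j)$.
\item For some event $\mc G$ that holds whp, $\EE[1_{\mc G}\int_{\ell+x\sigma}^\infty N]\le(e^{-x}+o(1))s\sigma$.
\end{enumerate}
These suffice. Indeed, (a), (b) and Chebyshev's inequality give (ii), with failure probability $O(1/s)$, and also the lower bound on $N(\ell+x\sigma)$ in (iii). As $N$ is monotone, the lower bound on the integral follows. The upper bound on the integral then comes from (c) and Lemma \ref{squeeze}. Finally, $N(\ell+x\sigma)$ is at most the average of $N$ over $[\ell+(x-\eps)\sigma,\ell+x\sigma]$, and we let $\eps\to0$.

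In the sparse case take $F(j)=u_j(\lambda_0)$. As $F(0)=e^{K/3}\sigma$, Lemma \ref{tails} gives $\ell\sim K\sigma/3$ and (a). Lemma \ref{main} gives (b). It also gives (c), because for integers $i\le K\sigma$ we have
\[ \sum_{j\ge i}u_j(\lambda_1)\le\frac{u_i(\lambda_1)}{1-d/\lambda_1}=(1+o(1))\sigma F(i). \]

In the dense case take $F(j)=n\PP(Z<d-j)$, where $Z$ has distribution $\Bin(n-1,p_0)$. Its variance is $(1+o(1))m$. The standard moderate deviation estimates show that $\PP(Z<np_0-z\sqrt m)$ and $\PP(Z>np_0+z\sqrt m)$ are both $\exp(-(1+o(1))z^2/2)$ when $z\to\infty$ and $z\le L$. As $s/n=\exp(-(1+o(1))L/2)$, we obtain
\[ d-\ell=np_0-(1+o(1))\sqrt{Lm},\qquad\text{and so}\qquad\ell\sim L^{3/2}\sigma. \]
The ratio
\[ \frac{\PP(Z=i-1)}{\PP(Z=i)}=1-\frac{np_0-i}{(n-i)p_0} \]
is increasing in $i$, and is $1-(1+o(1))/\sigma$ when $|i-(d-\ell)|\le\sigma\sqrt L$. This gives (a), and also $\sum_{j\ge\ell+x\sigma}F(j)=(e^{-x}+o(1))s\sigma$.

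Let $N^-(j)$ count the vertices of degree less than $d-j$ in $\Gamma_{p_0}$. Then $N(j)\ge N^-(j)$, and (b) follows by applying Lemma \ref{variance} to the Doob martingales of the indicators in this count. By Lemma \ref{reject} and the Cauchy--Schwarz inequality,
\[ \EE\int_0^\infty(N-N^-)\le2n\,\EE(Z-d)_+=O(n\sqrt m\,e^{-L^2/6})=o(s\sigma). \]
This gives (c).
\end{proof}

\subsection{The tracking variable}

Fix $0<\delta<1/10$. Put $p_1=1-\delta q$ and $\eta=K^{-2}$, and allow implicit constants to depend on $\delta$. Call the start \emph{good} if $q/2\le1-p_0\le2q$, $U(p_0)\le e^Ks$ and, in the sparse case, $p_0\le\eta$. By Lemma \ref{start} it is good whp. If it is good, let $I$ be the minimum of $p_1$ and the time at which $\Lambda$ reaches $K\sigma$. Otherwise let $I=p_0$.

We first bound open degrees from above.

\begin{lemma}\label{open}
For each $p\le p_1$ there is a random variable $\Psi(p)\ge0$ with $\EE\Psi(p)\le2/\eta$ such that, if the start is good and $p_0\le p$, then every $S\subseteq\UU(p)$ satisfies
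\[ \sum_{v\in S}O_v\le(1+4\eta)(1-p)|S|U+4\eta^{-1}K(U+s)+\Psi(p). \]
\end{lemma}

\begin{proof}
In the dense case let $V=[n]$. In the sparse case let $V=\UU(p_0)$ and condition on $\mc F_{p_0}$, setting $\Psi(p)=0$ unless the start is good and $p_0\le p$. In both cases $|V|\le e^Ks$, and the pairs in $V$ are unborn at time $p$ independently, each with probability at most $(1-p)/(1-\eta)$.

For $S\subseteq W\subseteq V$, let $Z_{SW}$ count the unborn ordered pairs in $S\times W$. This is a sum of independent variables with values in $[0,2]$. As $e^{\eta x/2}\le1+(1+\eta)\eta x/2$ on this interval,
\[ \EE\exp(\eta Z_{SW}/2)\le\exp\big(\tfrac{\eta}{2}(1+4\eta)(1-p)|S||W|\big). \]
Let $\Psi(p)$ be the maximum over $S,W$ of
\[ \big(Z_{SW}-(1+4\eta)(1-p)|S||W|-4\eta^{-1}K(|W|+s)\big)_+. \]
There are at most $(2e|V|/w)^w\le e^{(K+2)w+s}$ choices with $|W|=w$. So for $y\ge0$,
\[ \PP(\Psi(p)>y)\le\sum_{w\ge1}e^{(K+2)w+s-2K(w+s)-\eta y/2}\le e^{-\eta y/2}. \]
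Taking $W=\UU(p)$ proves the lemma.
\end{proof}

Now we show that $\Lambda$ tracks all but a negligible set of vertices. Put $\theta=6\sigma/K$.

\begin{lemma}\label{track}
Whp there is a set $B$ with $|B|\le s/K^2$ such that for all $v\notin B$ and $p\in[p_0,I]$,
\[ \big(X_v(p_0)-\Lambda(p)-\theta\big)_+\le X_v(p)\le\big(X_v(p_0)-\Lambda(p)+\theta\big)_+. \]
\end{lemma}

\begin{proof}
Let $\Delta_v(p)=O_v/(1-p)-U$ if $v\in\UU(p)$, and $\Delta_v(p)=0$ otherwise. Put
\[ E_v=\int_{p_0}^I(|\Delta_v|-4\eta U)_+\,dp. \]
We bound the contributions of positive and negative $\Delta_v$ separately. For $p_0\le p<I$, Lemma \ref{open} with $S=\{v:\Delta_v>4\eta U\}$ gives
\[ \sum_v(\Delta_v-4\eta U)_+\le\frac{4\eta^{-1}K(U+s)+\Psi(p)}{\delta q}. \]
Next fix $p\le p_1$ and condition on the path of $\UU$ up to time $p$. This determines whether $p_0\le p<I$. By Lemma \ref{hidden}, each $O_v$ with $v\in\UU$ stochastically dominates a $\Bin(U-1,1-p)$ variable $Z$. Let $\mu=\EE Z$. The inequality $(x-a)_+\le x^2/(4a)$ for $a>0$ shows that $\EE(\mu-Z-\eta\mu)_+\le1/(4\eta)$. Hence the conditional expectation of $\sum_v(-\Delta_v-4\eta U)_+$ is at most
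\[ U\Big(1+\frac{1}{4\eta(1-p)}\Big)\le\frac{2U}{\eta\delta q}. \]
We integrate these two bounds over $p$. Since $\Lambda(I)\le K\sigma$, only $p\ge1-2q$ contribute, and $sq=\sigma$, we obtain $\EE\sum_vE_v=O(K^4s)$. So the expected number of vertices with $E_v>\sigma/K$ is $O(K^5s/\sigma)=O(s/K^5)$. We put these vertices in $B$.

We also put in $B$ each $v\in\UU(p_0)$ for which $X_v(p_0)-X_v(p)$ differs from its compensator $C_v(p)-C_v(p_0)$ by at least $\sigma/K$, at some time $p\ge p_0$ when this compensator is at most $2K\sigma$. By Lemma \ref{freedman}, given a good start, the expected number of these vertices is at most
\[ 2e^Ks\exp(-\sigma/(6K^3))=o(s/K^2). \]
Thus whp $|B|\le s/K^2$.

Let $v\in\UU(p_0)\setminus B$. For $p\le I$, up to and including the time at which $v$ is saturated,
\[ |C_v(p)-C_v(p_0)-\Lambda(p)|\le4\eta K\sigma+E_v\le5\sigma/K. \]
Hence $X_v(p_0)-X_v(p)$ is within $\theta$ of $\Lambda(p)$. This gives the stated bounds until $v$ is saturated. They remain true afterwards because $\Lambda$ is non-decreasing, and they are trivial for $v\notin\UU(p_0)$.
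\end{proof}

It follows that whp, for all $p\in[p_0,I]$ and $j\ge0$,
\begin{equation}\label{eq:profile}
N(\Lambda(p)+j+\theta)-s/K^2\le N_j(p)\le N(\Lambda(p)+j-\theta)+s/K^2.
\end{equation}

\subsection{Self-correction}

\begin{lemma}\label{trend}
Whp $I=p_1$ and $\Lambda(p_1)=\ell+(\log(1-\delta)+o(1))\sigma$.
\end{lemma}

\begin{proof}
Fix $0<\eps<1/10$, write $t=(p-p_0)/q$, and assume the conclusions of Lemmas \ref{start} and \ref{track}. We consider only $p\le I$.

We start with a crude bound. By Lemma \ref{start}(ii) and \eqref{eq:profile}, if $0\le y\le4\log K$ is an integer and $\Lambda\le\ell-(y+1)\sigma$, then $\Lambda'=U\ge se^{y/2}/5$. So for a fixed integer $y_0$, the length of time during which $\Lambda\le\ell-(y_0+1)\sigma$ is at most
\[ \sum_{y\ge y_0}5qe^{-y/2}+O\Big(\frac{K\sigma}{K^2s}\Big)\le\eps q, \]
provided $y_0$ is large in terms of $\eps$. Thus $\Lambda\ge\ell-(y_0+1)\sigma$ whenever $t\ge\eps$.

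By monotonicity, the first estimate in Lemma \ref{start}(iii) is uniform for $x$ in any fixed bounded interval. So by \eqref{eq:profile}, on any such interval,
\begin{equation}\label{eq:feedback}
\Lambda=\ell+x\sigma\quad\text{implies}\quad\Lambda'=(1+o(1))se^{-x}.
\end{equation}
Define
\[ \lambda^\pm(p)=\ell+\sigma\log\big((1\pm\eps)(t\pm\eps)\big),\qquad\text{so that}\qquad(\lambda^\pm)'=\frac{s}{t\pm\eps}, \]
where $\lambda^-$ is defined only for $t>\eps$. In the upper critical window $|\Lambda-\lambda^+|\le\eps\sigma/4$, we have from \eqref{eq:feedback} that
\[ \Lambda'\le(1+o(1))\frac{e^{\eps/4}}{1+\eps}\cdot\frac{s}{t+\eps}<(\lambda^+)'. \]
In the lower critical window $|\Lambda-\lambda^-|\le\eps\sigma/4$, the crude bound allows us to use \eqref{eq:feedback}, and
\[ \Lambda'\ge(1-o(1))\frac{e^{-\eps/4}}{1-\eps}\cdot\frac{s}{t-\eps}>(\lambda^-)'. \]
Now $\Lambda$ is continuous, it starts below $\lambda^+$, and $\lambda^-\to-\infty$ as $t\downarrow\eps$. Hence it crosses neither curve. As $\lambda^+<K\sigma$, we have $I=p_1$. At this time $t=1-\delta+o(1)$, and the lemma follows by letting $\eps\to0$.
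\end{proof}

\subsection{Proof of Theorem \ref{super}}

By Lemmas \ref{start}(iii) and \ref{trend} and \eqref{eq:profile}, for each fixed $x\ge0$ whp
\[ N_{x\sigma}(p_1)=\Big(\frac{e^{-x}}{1-\delta}+o(1)\Big)s. \]
The vertices of $B$ have total deficiency at most $|B|K\sigma+\int_{K\sigma}^\infty N=o(s\sigma)$ at time $p_0$. So summing the bounds of Lemma \ref{track} shows that whp
\[ D(p_1)=\Big(\frac1{1-\delta}+o(1)\Big)s\sigma. \]
Every edge added after time $p_1$ is open at time $p_1$. By Lemma \ref{open} with $S=\UU(p_1)$, whp
\[ D(p_1)-D(1)\le\sum_vO_v(p_1)\le(1+4\eta)\delta qU(p_1)^2+O(K^3s)\le2\delta s\sigma. \]
In particular, at most $2\sqrt\delta\,s$ vertices gain more than $\sqrt\delta\,\sigma$ further edges, so
\[ N_{(x+\sqrt\delta)\sigma}(p_1)-2\sqrt\delta\,s\le N_{x\sigma}(1)\le N_{x\sigma}(p_1). \]
Letting $\delta\to0$, we see that whp $N_{x\sigma}(1)=(e^{-x}+o(1))s$ and $D(1)=(1+o(1))s\sigma$. The theorem follows, as $2e(G)=dn-D(1)$ and $s\sigma=d/L$. \qed

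\section{At the threshold}\label{sec:crit}

In this section we prove Theorem \ref{critical}. We apply Section \ref{sec:poisson} with $A=(\log\log n)^{1/10}$, and write
\[ S=\UU(T),\qquad h=|S|,\qquad H=G_T[S],\qquad D=D(T). \]
Note that $D\equiv dn\pmod 2$. By \eqref{eq:UD}, Lemma \ref{hidden} and the bound $T\le9/A$, whp
\begin{equation}\label{eq:data}
h\to\infty,\qquad h/D=1-\rho+o(1),\qquad H\text{ has maximum degree at most }\log^2h.
\end{equation}
By a \emph{composition} we mean a vector of positive integers indexed by $S$ with sum $D$.

\subsection{The law of the deficiencies}

\begin{lemma}\label{uniform}
Whp the conditional law of $(X_v(T))_{v\in S}$ given $(S,H,D)$ is within total variation distance $o(1)$ of the uniform law on compositions.
\end{lemma}

\begin{proof}
We first bound codegrees. While two vertices are both unsaturated, they gain common neighbours at rate at most $2Y/(1-p)$. So the number they gain while both are unsaturated and $R\le1$ is dominated by $\Po(2)$. Let $z=\lceil\log n/\sqrt{\log\log n}\rceil$, and note that $\PP(\Po(2)\ge z)=o(n^{-2})$. As whp $R(T)\le1$, whp any two vertices of $S$ have at most $z$ common neighbours in $G_T$.

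Let $W$ be the set of vertices outside $S$ with exactly one neighbour in $S$. Condition on $S$, $H$, $W$, and the neighbourhoods in $S$ of all vertices outside $S\cup W$. These data determine $D$, and also the number $a_v$ of neighbours of each $v\in S$ outside $W$. By the previous paragraph, whp they satisfy $D=O(A)$ and $a_v\le h(z+1)=O(Az)$ for all $v\in S$.

Consider the $S$-process. For any $w\notin S$, permuting the birth times of the pairs $wv$ with $v\in S$ does not change the evolution of any degree outside $S$. So it does not change $\UU^S(\cdot)$, $T^S$ or the graph inside $S$. Thus, before we impose the degree conditions in \eqref{eq:S}, the vertices of $W$ choose their neighbours in $S$ independently and uniformly. After we impose them, each composition $(x_v)$ has probability proportional to
\[ \prod_{v\in S}\frac{(d-a_v)!}{(d-a_v-x_v)!}=d^D\big(1+O(A^2z/d)\big)=(1+o(1))d^D. \]
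The lemma follows by averaging over the extra data.
\end{proof}

After time $T$, the process examines the \emph{allowed} pairs, namely those of $\binom S2\setminus H$, in a uniformly random order. So Theorem \ref{critical} follows from Lemma \ref{uniform} and the next lemma.

\begin{lemma}\label{end}
Take any sequence of triples $(S,H,D)$ satisfying \eqref{eq:data}, with $D$ of fixed parity. Run the process on the allowed pairs, starting from a uniformly random composition of deficiencies. Then the final multiset of positive deficiencies converges in distribution to $\nu_\rho$ conditioned on the sum having the parity of $D$.
\end{lemma}

We prove this by first making the deficiencies independent, and then conditioning on their sum.

\subsection{The geometric model}

Put $r=1-h/D$, so that $r\to\rho$. In the \emph{geometric model} the initial deficiencies are independent, and equal $x\ge1$ with probability $(1-r)r^{x-1}$. Let $\Sigma$ be their sum. Conditioning on $\Sigma=D$ gives a uniform composition, and by Stirling's formula
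\begin{equation}\label{eq:sum}
\PP(\Sigma=D)=\binom{D-1}{h-1}(1-r)^hr^{D-h}=\Theta(h^{-1/2}).
\end{equation}

Since the geometric distribution is memoryless, we can generate this model as follows. Give the allowed pairs fresh uniform birth times in $[0,1]$, and flag each end of each pair independently with probability $1-r$. Initially all vertices of $S$ are \emph{alive}. If a pair is born when both ends are alive, then it is added and its flagged ends die. At time $1$ the survivors receive independent geometric deficiencies. We recover $\Sigma$ as the sum of these deficiencies plus twice the number of added pairs.

Call a pair \emph{fatal} if it has a flag, and \emph{harmless} otherwise. A fatal pair has two flags with probability $\gamma=(1-r)/(1+r)$. The evolution of the set of living vertices depends only on the fatal pairs.

Let $M=\lceil h^{1/10}\rceil$. Let $\tau$ be the first time at which at most $M$ vertices are alive, or $1$ if there is none, and let $S'$ be the set alive at time $\tau$. Let $\mc K$ be the $\sigma$-field that records the fatal pairs added up to time $\tau$, with their birth times and flags. Given $\mc K$, the other allowed pairs are independent. All we know about such a pair $e$ is that it is not a fatal pair born before $t_e$, where $t_e$ is the minimum of $\tau$ and the times of death of its ends.

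\begin{lemma}\label{early}
With probability $1-O(1/h)$ we have $\tau\le M^{-1/2}$, and at least $h/2$ vertices are alive at time $1/(10h)$. Also, whp $S'$ contains no edge of $H$.
\end{lemma}

\begin{proof}
If $\tau>M^{-1/2}$ then some set of $M$ vertices spans no fatal pair born by time $M^{-1/2}$. Each such set spans at least $M^2/3$ allowed pairs, so this has probability at most $h^M\exp(-(1-r^2)M^{3/2}/3)$. By Chernoff's bound, at most $h/4$ pairs are born by time $1/(10h)$, except with exponentially small probability. This proves the first statement.

Fix an edge $uv$ of $H$. Suppose that $a>M$ vertices are alive, including $u$ and $v$. Given the earlier fatal pairs, the next fatal pair to be added is uniform among the allowed pairs of living vertices, independently of its number $j\in\{1,2\}$ of flags. It kills $u$ with probability at least $j(a-1-\log^2h)/(a(a-1))\ge0.95j/a$, and likewise for $v$. It cannot kill both, so both survive with probability at most $\exp(-1.9j/a)$.

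Hence the indicator that both are alive, multiplied by $\exp(1.9\sum j/a)$, is a supermartingale up to time $\tau$, where the sum is over the fatal pairs added so far. If $\tau<1$ then this sum reaches at least $\log(h/(M+2))$. So the expected number of edges of $H$ in $S'$ on the event $\tau<1$ is at most $h\log^2h\cdot((M+2)/h)^{1.9}=o(1)$.
\end{proof}

The coalescent enters through the familiar device of representing annihilation by thinning; compare Arratia \cite{Ar}.

\begin{lemma}\label{kingman}
In the geometric model, whp the conditional law given $\mc K$ of the final multiset of positive deficiencies is within total variation distance $o(1)$ of $\nu_\rho$.
\end{lemma}

\begin{proof}
Assume the conclusions of Lemma \ref{early}, so that $|S'|\in\{M-1,M\}$ and all pairs in $S'$ are allowed. A given pair is not a fatal pair born by time $p$ with probability $1-(1-r^2)p$. So on the time scale $-\log(1-(1-r^2)p)$, each pair of living vertices is added as a fatal pair at rate $1$. It kills both ends with probability $\gamma$, and otherwise one end. On this scale, the time remaining after $\tau$ is $2\log(1/\rho)+o(1)$.

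The number of living vertices can therefore be generated from Kingman's coalescent on $|S'|$ points, by labelling each block as alive or dead. Singletons are alive. Merging with a dead block preserves the label of the other block. When two living blocks merge, the result is dead with probability $\gamma$.

Given the coalescent, distinct blocks at a given time have independent labels. If two merging blocks are alive with probabilities $\alpha_1$ and $\alpha_2$, then their union is alive with probability $\alpha=\alpha_1+\alpha_2-(1+\gamma)\alpha_1\alpha_2$. So $1-(1+\gamma)\alpha$ is multiplicative, and a block of size $b$ is alive with probability
\[ \frac{1-(-\gamma)^b}{1+\gamma}=\frac{1+r}{2}\big(1-(-\gamma)^b\big). \]
Realise our coalescent as a restriction of the coalescent on $\mathbb N$. Almost surely the latter has no jump at time $2\log(1/\rho)$, and has $\kappa<\infty$ blocks at this time, all infinite. So in the limit each of $\kappa$ blocks is alive independently with probability $(1+\rho)/2$. Each survivor has a geometric deficiency, which gives the law $\nu_\rho$.
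\end{proof}

\subsection{Proof of Lemma \ref{end}}

We show that conditioning on $\Sigma=D$ affects the outcome only through parity. Write
\[ \Sigma=2Z+2Z'+\Sigma'. \]
Here $Z$ counts the added harmless pairs not inside $S'$, and $Z'$ counts the fatal pairs added up to time $\tau$. The remainder $\Sigma'$ is the final total deficiency plus twice the number of pairs ever added inside $S'$.

Given $\mc K$, the value of $Z'$ is fixed, and $Z$ is independent of the pair consisting of $\Sigma'$ and the final multiset. Moreover, $Z$ is a sum of independent Bernoulli variables. There is one for each allowed pair $e$ that is neither inside $S'$ nor recorded by $\mc K$, and its mean is $t_er^2/(1-t_e+t_er^2)$.

Let $\mc E\in\mc K$ be the event in the first statement of Lemma \ref{early}. On $\mc E$, at least $h^2/10$ of these pairs have $1/(10h)\le t_e\le1/2$, so the conditional variance $V$ of $Z$ is $\Omega(h)$. The conditional characteristic function of $Z$ at $\omega$ has modulus at most $\exp(-V(1-\cos\omega))$. By Fourier inversion, $f(i)=\PP(Z=i\mid\mc K)$ satisfies
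\[ |f(i+1)-f(i)|=O(1/V)=O(1/h)\quad\text{for all }i\in\mathbb Z. \]
On $\mc E$ we also have $\EE[\Sigma'\mid\mc K]=O(M^2)$.

Let $\mc O$ be any collection of multisets whose sums have the parity of $D$, and use the same symbol for the event that the final multiset lies in $\mc O$. On this event $D-\Sigma'$ is even. Therefore
\begin{align*}
\PP(\mc O\cap\{\Sigma=D\})&=\EE\Big[1_{\mc E}1_{\mc O}\,f\Big(\frac{D-\Sigma'}2-Z'\Big)\Big]+O(1/h)\\
&=\EE\big[1_{\mc E}\,f(\lfloor D/2\rfloor-Z')\,\PP(\mc O\mid\mc K)\big]+O(M^2/h).
\end{align*}
Fourier inversion also gives $f=O(h^{-1/2})$ on $\mc E$. So by Lemma \ref{kingman},
\[ \PP(\mc O\cap\{\Sigma=D\})=g\,\nu_\rho(\mc O)+o(h^{-1/2}), \]
where $g=\EE[1_{\mc E}f(\lfloor D/2\rfloor-Z')]$ does not depend on $\mc O$. Taking $\mc O$ to contain every multiset of the correct parity gives $\PP(\Sigma=D)=g/2+o(h^{-1/2})$. In view of \eqref{eq:sum}, we conclude that $\PP(\mc O\mid\Sigma=D)\to2\nu_\rho(\mc O)$. This proves the lemma, and with it Theorem \ref{critical}. \qed

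\section{Nearly complete graphs}\label{sec:top}

Here we prove Theorem \ref{top}, by a branching process argument of the kind used by Spencer \cite{Sp} for greedy packings. Fix a large constant $y_0$, and let $F$ be the graph of pairs unborn at time $1-y_0/n$. This is a binomial random graph with edge probability $y_0/n$. Label each of its edges by $y$ if the birth time is $1-y/n$. The labels are independent and uniform in $[0,y_0]$, and are processed in decreasing order.

At time $1-y_0/n$, replace each deficiency $X_v$ by $(\deg_F(v)-k)_+$. By Lemma \ref{reject}, the expected $\ell_1$-norm of this change is at most $(2k\PP(\Po(y_0)<k)+o(1))n$. The $\ell_1$-distance between the original and modified deficiency vectors never increases. Indeed, if a pair is added in only one of the two runs, then one of its ends is saturated in the other run. The distance falls by $1$ at that end, and rises by at most $1$ at the other. So it suffices to analyse the modified process, and then let $y_0\to\infty$.

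The final deficiency of $v$ is determined by the paths from $v$ with increasing labels, together with the degrees of their vertices. The expected number of such paths of length $i$ is at most $y_0^i/i!$. So, with arbitrarily small error probability, the deficiency is a function of a neighbourhood of bounded radius. Such neighbourhoods of two fixed vertices converge to those of two independent labelled Galton--Watson trees with offspring law $\Po(y_0)$. By the second moment method, the empirical law of the final deficiencies converges in probability to the law at the root of this tree.

In the tree, say that the edge from $w$ to one of its children is \emph{missing at $y$} if its label is less than $y$, or the child is saturated just before the edge is processed. This depends only on the label and the subtree of the child. So the number of child edges of $w$ missing at $y$ is Poisson, with some mean $\mu(y)$.

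A vertex is unsaturated exactly when more than $k$ of its edges in $F$ have not been added, and until it is saturated the child edges that have not been added are exactly the missing ones. So a vertex whose parent edge has label $y$ is saturated just before that edge is processed if and only if fewer than $k$ of its child edges are missing at $y$. Likewise, the final deficiency of the root has the law of $(\Po(\mu(0))-k)_+$. We deduce that
\[ \mu(y)=y+\int_y^{y_0}\PP(\Po(\mu(z))<k)\,dz. \]
Thus $\mu'=\PP(\Po(\mu)\ge k)$ and $\mu(y_0)=y_0$. Separating variables gives
\[ \mu(0)=\int_{\mu(0)}^{y_0}\frac{\PP(\Po(x)<k)}{\PP(\Po(x)\ge k)}\,dx, \]
so $\mu(0)\to\mu_k$ as $y_0\to\infty$. \qed

\section{Concluding remarks}\label{sec:conclude}

Theorem \ref{super} determines the number of unsaturated vertices to first order, and it would be interesting to find its fluctuations. By analogy with the coalescent at small times, we expect it to be asymptotically normal with variance $(1+o(1))s/3$. Our estimates are not precise enough to show this.

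One can also ask Erd\H{o}s's question when the vertices have different degree bounds, or for the analogous process on hypergraphs. The same feedback between the number of unsaturated vertices and the speed of the process is present in both settings, so the method of Section \ref{sec:super} may be a useful starting point.

\begin{thebibliography}{99}

\bibitem{Ar} R. Arratia, Limiting point processes for rescalings of coalescing and annihilating random walks on $\mathbb Z^d$, \emph{Ann. Probab.} 9 (1981), 909--936.

\bibitem{BFL} T. Bohman, A. Frieze and E. Lubetzky, Random triangle removal, \emph{Adv. Math.} 280 (2015), 379--438.

\bibitem{BK} T. Bohman and P. Keevash, Dynamic concentration of the triangle-free process, \emph{Random Structures Algorithms} 58 (2021), 221--293.

\bibitem{FGM} G. Fiz Pontiveros, S. Griffiths and R. Morris, The triangle-free process and the Ramsey number $R(3,k)$, \emph{Mem. Amer. Math. Soc.} 263 (2020).

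\bibitem{F} D. A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{HM} V. Harangi and K. M\'arton, An excess of cycles in the random $d$-process, arXiv:2612.10804.

\bibitem{Ha} T. E. Harris, A lower bound for the critical probability in a certain percolation process, \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{H} J. Hofstad, Behavior of the minimum degree throughout the $d$-process, arXiv:2308.16111.

\bibitem{K} J. F. C. Kingman, The coalescent, \emph{Stochastic Process. Appl.} 13 (1982), 235--248.

\bibitem{MSW} M. Molloy, E. Surya and L. Warnke, The degree-restricted random process is far from uniform, arXiv:2211.00835.

\bibitem{RSW} B. R\'ath, M. Sz\H{o}ke and L. Warnke, Local limit of the random degree constrained process, arXiv:2409.11747.

\bibitem{RW} A. Ruci\'nski and N. C. Wormald, Random graph processes with degree restrictions, \emph{Combin. Probab. Comput.} 1 (1992), 169--180.

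\bibitem{RW2} A. Ruci\'nski and N. C. Wormald, Random graph processes with maximum degree 2, \emph{Ann. Appl. Probab.} 7 (1997), 183--199.

\bibitem{RW3} A. Ruci\'nski and N. C. Wormald, Connectedness of graphs generated by a random $d$-process, \emph{J. Aust. Math. Soc.} 72 (2002), 67--85.

\bibitem{RW4} A. Ruci\'nski and N. C. Wormald, Sharper analysis of the random graph $d$-process via a balls-in-bins model, preprint (2023).

\bibitem{SW} G. R. Shorack and J. A. Wellner, \emph{Empirical Processes with Applications to Statistics}, Wiley, 1986.

\bibitem{Sp} J. Spencer, Asymptotic packing via a branching process, \emph{Random Structures Algorithms} 7 (1995), 167--172.

\bibitem{TWZ} A. Telcs, N. Wormald and S. Zhou, Hamiltonicity of random graphs produced by 2-processes, \emph{Random Structures Algorithms} 31 (2007), 450--481.

\end{thebibliography}
\end{document}
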